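\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\newcommand{\ACT}{\mathbf{ACT}}
\newcommand{\CACT}{\mathbf{CACT}}
\newcommand{\IAL}{\ACT_{\omega}}
\newcommand{\CIAL}{\CACT_{\omega}}
\newcommand{\BS}{\mathbin{\backslash}}
\newcommand{\SL}{\mathbin{/}}
\newcommand{\aconj}{\mathbin{\&}}
\newcommand{\yields}{\Rightarrow}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\nn}{\mathit{nn}}
\newcommand{\zr}{\mathit{zr}}
\newcommand{\lv}{\mathit{lv}}
\newcommand{\M}{\mathtt{M}}
\newcommand{\MM}{\widehat{\mathtt{M}}}
\newcommand{\Ck}{\mathtt{C}}
\newcommand{\UCF}{\mathtt{U}}
\newcommand{\J}{\mathtt{J}}

\begin{document}

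\title{From induction to $\ast$-continuity in action lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kleene star in an action lattice may be governed either by induction or by the stronger, infinitary condition of $\ast$-continuity. The corresponding equational theories, action logic and infinitary action logic, are $\Sigma^0_1$-complete and $\Pi^0_1$-complete respectively. This paper determines the complexity of every stage on the way from the first to the second. We prove that for each $\alpha<\omega^\omega$, the theory obtained from action logic by $\alpha$ rounds of the $\omega$-rule, with unrestricted cut and induction, is $\Sigma^0_{2\alpha+1}$-complete. Thus, without any hypotheses or exponentials, the stages climb the hyperarithmetical hierarchy up to $\omega^\omega$, although their union is co-enumerable. In particular, the closure ordinal of infinitary action logic with cut is $\omega^\omega$, which answers a question of Kuznetsov, Pshenitsyn and Speranski. We also show that this logic has no axiomatization of bounded star height over action logic, and that one of its theorems has no computable derivation. All the results hold in the commutative case as well.
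\end{abstract}

\maketitle

\section{Introduction}

There are two standard ways of axiomatizing iteration. One describes $a^*$ as a least fixed point and leads to finite proofs by induction. The other describes it as the supremum of the powers of $a$ and leads to an $\omega$-rule. For equations of Kleene algebras the choice makes no difference, by Kozen's completeness theorem~\cite{Kozen1994}. It starts to matter in the richer structures introduced by Pratt~\cite{Pratt} and Kozen~\cite{KozenAct}.

\begin{definition}
An \emph{action lattice} is a structure $(A;\cdot,\oplus,\aconj,\BS,\SL,{}^*,0,1)$ in which $(A;\oplus,\aconj)$ is a lattice with least element $0$, $(A;\cdot,1)$ is a monoid, and
\begin{gather*}
b\leqslant a\BS c\iff a\cdot b\leqslant c\iff a\leqslant c\SL b,
\qquad 1\oplus a\oplus (a^*\cdot a^*)\leqslant a^*,\\
a\cdot b\leqslant b\ \Longrightarrow\ a^*\cdot b\leqslant b,
\qquad
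b\cdot a\leqslant b\ \Longrightarrow\ b\cdot a^*\leqslant b.
\end{gather*}
It is \emph{$\ast$-continuous} if $a^*=\sup\{a^n\mid n\in\omega\}$ for every $a$.
\end{definition}

The equational theory of all action lattices is \emph{action logic}, $\ACT$, and that of the $\ast$-continuous ones is \emph{infinitary action logic}, $\IAL$. Buszkowski~\cite{Buszkowski} and Palka~\cite{Palka} proved that $\IAL$ is $\Pi^0_1$-complete, so the two logics differ. Kuznetsov gave an explicit equation separating them~\cite{KuznAiML} and proved that $\ACT$ is $\Sigma^0_1$-complete~\cite{KuznTOCL}. The commutative versions have the same complexities~\cite{KuznComm}.

These results leave open how much infinitary reasoning has to be added to induction. A natural measure is the closure ordinal of the calculus, i.e.\ the number of steps needed to derive all its theorems. Answering a question from~\cite{KuznSper}, Pshenitsyn~\cite{PshenMZ} showed that for the \emph{cut-free} calculus this ordinal is $\omega^\omega$. Kuznetsov, Pshenitsyn and Speranski~\cite{KPS} proved that reasoning from $\ast$-free \emph{hypotheses} is $\Sigma^0_{\omega^\omega}$-complete, and deduced that the corresponding calculus has closure ordinal $\omega^\omega$ with or without cut. Hyperarithmetical completeness is also known for an extension of $\IAL$ with modalities~\cite{PshenMult} and for infinitary systems with general fixed points~\cite{DasPshen}. For $\IAL$ itself, the closure ordinal with cut is left open at the end of \cite[\S5]{KPS}. As explained there, cut drastically shortens the derivations of the sequents from~\cite{PshenMZ}, while the complexity of $\IAL$ is too low to give the desired bound.

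We settle this question by proving a stronger result. Put $\ACT^{(0)}:=\ACT$. Let $\ACT^{(\alpha+1)}$ be obtained by applying the $\omega$-rule once to theorems of $\ACT^{(\alpha)}$, in all possible ways, and then closing under all finitary reasoning, including cut and induction. At limit stages take unions. Progressions of this kind go back to Rosser~\cite{Rosser}. Our main result, Theorem~\ref{Th:main}, fills in the middle rows of the following table. Levels are indexed as in~\cite{KPS}, so that $\Sigma^0_\gamma$ corresponds to the $\gamma$-th Turing jump.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}\hline
{\bfseries Theory} & {\bfseries Complexity}\\ \hline\hline
$\ACT^{(0)}=\ACT$ & $\Sigma^0_1$-complete \cite{KuznTOCL}\\ \hline
$\ACT^{(1)}$ & $\Sigma^0_3$-complete\\ \hline
$\ACT^{(\alpha)}$, for any $\alpha<\omega^\omega$ & $\Sigma^0_{2\alpha+1}$-complete\\ \hline
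$\ACT^{(\omega^\omega)}=\IAL$ & $\Pi^0_1$-complete \cite{Buszkowski,Palka}\\ \hline
\end{tabular}
\end{center}

So every proper stage is as complex as its definition allows, and the stages determine a strictly decreasing chain of varieties of length $\omega^\omega$. The complexity discovered in~\cite{KPS} turns out to be present already in the equational theory: the problem of deciding whether a given equation can be proved in a given number of rounds is $\Sigma^0_{\omega^\omega}$-complete. It also follows that adding to $\ACT$ all valid equations of star height at most $k$ never yields $\IAL$. Finally, we construct a theorem of $\IAL$ none of whose derivations is computable. This contrasts with first-order arithmetic, where $\omega$ rounds suffice and the computable $\omega$-rule is complete~\cite{Shoenfield}.

The main difficulty is that a derivation may use arbitrary cut formulae. We deal with them by executing the derivation as a finite network of communicating subderivations. Our sequents force this network to keep two growing counters near the curve $y=\sqrt{x}$. A cut-and-paste argument shows that no fixed cut formula can split the counters into two large parts. Hence the centre of mass of the network gets trapped in smaller and smaller subderivations, which gives a lower bound on the height.

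Several ingredients are borrowed. Zero tests by additive branching are due to Lincoln, Mitchell, Scedrov and Shankar~\cite{LMSS}, and were combined with the Kleene star in~\cite{KuznComm,PshenMZ}. Nested stars serve as an ordinal supply of ``energy'' in~\cite{PshenMult,KPS}. Our networks are a variant of the multicuts used in cut elimination for non-well-founded proofs~\cite{FortSant,BDS}. The new ingredient is the trapping argument.

Section~\ref{S:prelim} introduces the calculi and the machines we use. In Section~\ref{S:enc} we encode machines by sequents and explain how derivations are executed. The lower bound is proved in Section~\ref{S:lower}. Section~\ref{S:upper} contains the matching upper bounds and the consequences, and Section~\ref{S:noncomp} deals with computability of derivations.

\section{Preliminaries}\label{S:prelim}

\subsection{Action logic and the $\omega$-rule}

Formulae are terms in the signature of action lattices. A sequent $\Pi\yields C$, where $\Pi$ is a finite sequence of formulae, asserts that the product of $\Pi$ is below $C$. Palka's calculus for $\IAL$ has the following axioms and rules, where $i\in\{1,2\}$ and $n\in\omega$.
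\begin{gather*}
A\yields A\qquad\quad \Gamma,0,\Delta\yields C\qquad\quad {}\yields 1\qquad\quad
\frac{\Gamma,\Delta\yields C}{\Gamma,1,\Delta\yields C}\\[4pt]
\frac{\Pi\yields A\quad\Gamma,B,\Delta\yields C}{\Gamma,\Pi,A\BS B,\Delta\yields C}\quad
\frac{A,\Pi\yields B}{\Pi\yields A\BS B}\quad
\frac{\Pi\yields A\quad\Gamma,B,\Delta\yields C}{\Gamma,B\SL A,\Pi,\Delta\yields C}\quad
\frac{\Pi,A\yields B}{\Pi\yields B\SL A}\\[4pt]
\frac{\Gamma,A,B,\Delta\yields C}{\Gamma,A\cdot B,\Delta\yields C}\quad
\frac{\Gamma\yields A\quad\Delta\yields B}{\Gamma,\Delta\yields A\cdot B}\quad
\frac{\Gamma,A_i,\Delta\yields C}{\Gamma,A_1\aconj A_2,\Delta\yields C}\quad
\frac{\Pi\yields A_1\quad\Pi\yields A_2}{\Pi\yields A_1\aconj A_2}\\[4pt]
\frac{\Gamma,A_1,\Delta\yields C\quad\Gamma,A_2,\Delta\yields C}{\Gamma,A_1\oplus A_2,\Delta\yields C}\quad
\frac{\Pi\yields A_i}{\Pi\yields A_1\oplus A_2}\quad
\frac{\Pi_1\yields A\ \ldots\ \Pi_n\yields A}{\Pi_1,\ldots,\Pi_n\yields A^*}\,({}^*R_n)\\[4pt]
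\frac{(\Gamma,A^n,\Delta\yields C)_{n\in\omega}}{\Gamma,A^*,\Delta\yields C}\,({}^*L_\omega)\qquad
\frac{\Pi\yields A\quad\Gamma,A,\Delta\yields C}{\Gamma,\Pi,\Delta\yields C}\,(\mathrm{Cut})
\end{gather*}
We count the axiom for $0$ among the left rules and the axiom for $1$ among the right rules. The rule $({}^*L_\omega)$ is the \emph{$\omega$-rule}. Derivations are well-founded trees, and \emph{cuts are allowed} unless stated otherwise. Reading antecedents as multisets gives the commutative calculus $\CIAL$. Every derivation in $\IAL$ is then also one in $\CIAL$.

\begin{theo}[\cite{Palka,KuznComm}]\label{Th:known}
The calculi $\IAL$ and $\CIAL$ are sound and complete for $\ast$-continuous action lattices and for commutative ones, respectively. Both admit cut elimination, and derivability in both belongs to $\Pi^0_1$.
\end{theo}

The calculus $\ACT$ results from replacing the $\omega$-rule with
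\[
A^*,A^*\yields A^*\qquad\qquad
\frac{A,B\yields B}{A^*,B\yields B}\qquad\qquad
\frac{B,A\yields B}{B,A^*\yields B}
\]
A \emph{theory} is a set of sequents which contains the axioms of $\ACT$ and is closed under its rules. The Lindenbaum algebra of a theory is an action lattice, so inside a theory we may reason algebraically.

\begin{definition}
Let $\ACT^{(0)}$ be the least theory. Let $\ACT^{(\alpha+1)}$ be the least theory containing $\ACT^{(\alpha)}$ and the conclusion of each instance of the $\omega$-rule whose premises all lie in $\ACT^{(\alpha)}$. For limit $\lambda$, put $\ACT^{(\lambda)}:=\bigcup_{\alpha<\lambda}\ACT^{(\alpha)}$. The sets $\CACT^{(\alpha)}$ are defined in the same way with multisets as antecedents.
\end{definition}

All these sets are closed under substitution, by induction on $\alpha$. Since action lattices form a variety~\cite{Pratt,KozenAct}, each $\ACT^{(\alpha)}$ is the equational theory of a subvariety which contains all $\ast$-continuous action lattices.

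The \emph{height} of a derivation is the least ordinal exceeding the heights of its immediate subderivations. The \emph{rank} of a derivable sequent is the least height of a derivation of it. The \emph{closure ordinal} of a calculus is the least ordinal exceeding all ranks. This is the usual closure ordinal of its immediate derivability operator.

\begin{lemm}\label{L:height}
Each sequent in $\ACT^{(\alpha)}$ has rank less than $\omega^2\cdot(1+\alpha)$ in $\IAL$. The same holds for $\CACT^{(\alpha)}$ and $\CIAL$.
\end{lemm}

\begin{proof}
The sequent $A^*,A^*\yields A^*$ has finite rank. If $A,B\yields B$ has rank $\beta$, then cuts give derivations of $A^n,B\yields B$ of height at most $\beta+n$, so $A^*,B\yields B$ has rank at most $\beta+\omega$. The other induction rule is symmetric. Hence, for each $\gamma>0$, the sequents of rank less than $\omega^2\cdot\gamma$ form a theory. Applying the $\omega$-rule to such sequents gives rank at most $\omega^2\cdot\gamma$. The claim follows by induction on $\alpha$.
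\end{proof}

\subsection{The hyperarithmetical hierarchy}

Ordinals below $\omega^\omega$ are coded by their Cantor normal forms. Let $\UCF$ be a universal partial computable function and $\J$ the Turing jump. Following~\cite{KPS}, for ordinals up to $\omega^\omega$ we put
\[
H(0):=\varnothing,\quad H(\alpha+1):=\J(H(\alpha)),\quad
H(\lambda):=\{\langle m,\beta\rangle\mid \beta<\lambda,\ m\in H(\beta)\},
\]
where $\lambda$ is a limit. A set is \emph{$\Sigma^0_\alpha$-complete} if it is many-one equivalent to $H(\alpha)$. We write $2\alpha$ for the ordinal product $2\cdot\alpha$; thus $2(\lambda+n)=\lambda+2n$. We use the standard uniform properties of the jump~\cite{Rogers}. In particular, for $\beta\leqslant\alpha$ the set $H(\beta)$ is computable from $H(\alpha)$ uniformly in $\beta$ and $\alpha$.

\subsection{Counter machines with an opponent}

We use counter machines in which one player chooses transitions and an opponent chooses their outcomes.

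\begin{definition}
A \emph{machine} has a finite set $Q$ of states, a final state $f\in Q$, a number $d\geqslant1$ of counters, and finitely many \emph{transitions} $\tau=(q,Z,v,u,P)$, where
\[
q\in Q,\quad Z\subseteq\{1,\ldots,d\},\quad v\in\{-1,0,1\}^d,\quad u\in\{0,1\}^d,\quad\varnothing\ne P\subseteq Q.
\]
The only transition with $q=f$ is $(f,\varnothing,\vec0,\vec0,\{f\})$. \emph{Configurations} are elements of $Q\times\mathbb Z^d$. The transition $\tau$ is \emph{applicable} to $(q,w)$ if $w\in\omega^d$ and $w_i=0$ for all $i\in Z$. Its \emph{outcomes} are then the configurations $(q',w+v+nu)$ with $q'\in P$ and $n\in\omega$. We call $\tau$ \emph{reading} if $u\ne\vec0$.
\end{definition}

A \emph{run} is a sequence of configurations, each an outcome of a transition applicable to the previous one. Ordinary counter machines~\cite{Minsky} are a special case: a conditional decrement becomes a zero test and a decrement, and decrementing an empty counter leads to a configuration to which nothing is applicable. So if a deterministic computation stops in a state without transitions, the corresponding runs have bounded length.

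A configuration is \emph{safe} if it belongs to a set $X$ such that each member of $X$ has an applicable transition with all outcomes in $X$.

Call a set $X$ of configurations \emph{closed} if it contains every configuration having an applicable non-reading transition with all outcomes in $X$. Let $\Acc_0$ be the least closed set containing $\{f\}\times\omega^d$. Let $\Acc_{\alpha+1}$ be the least closed set containing $\Acc_\alpha$ and every configuration having an applicable transition with all outcomes in $\Acc_\alpha$. Take unions at limits, and let $\Acc$ be the union of all $\Acc_\alpha$. Notice that if a configuration is not in $\Acc$, then every transition applicable to it has an outcome which is not in $\Acc$.

\begin{lemm}\label{L:machine}
There is a machine $\M$, in which $v=u=\vec0$ for every transition with $f\in P$, with the following property. From $\alpha<\omega^\omega$ and $m\in\omega$ one can compute a safe configuration which lies in $\Acc_\alpha$ if $m\in H(2\alpha+1)$, and outside $\Acc$ otherwise.
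\end{lemm}

\begin{proof}
Since $\J^3(X)$ is $\Sigma^0_3$ in $X$ uniformly, there is a computable $g$ such that
\[
m\in H(2\beta+3)\iff\exists i\,\forall n\ g(m,i,n)\in H(2\beta+1).
\]
For limit $\lambda$, we have $m\in H(\lambda+1)$ if{f} some finite oracle string making the $m$-th computation converge agrees with $H(\lambda)$. Agreement of a given string is decidable from $H(2\beta)$, where $\beta<\lambda$ bounds the finitely many ordinals below $\lambda$ that the string concerns. Hence from $\lambda,m,i$ we can compute $\beta_i<\lambda$ and $m_i$ such that
\[
m\in H(2\lambda+1)\iff\exists i\ m_i\in H(2\beta_i+1).
\]

On input $(\alpha,m)$, the machine first guesses $i$, by incrementing a counter in a loop which it may leave at any time. If $\alpha=0$, it enters $f$ when $m$ is enumerated into $H(1)$ within $i$ steps, and idles forever otherwise. If $\alpha=\beta+1$, it obtains $n$ by one reading transition and restarts on $(\beta,g(m,i,n))$. If $\alpha$ is a limit, it restarts on $(\beta_i,m_i)$.

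The machine can always continue, so the initial configurations are safe. If $m\in H(2\alpha+1)$, the initial configuration lies in $\Acc_\alpha$, by induction on $\alpha$. Otherwise the opponent can choose the numbers $n$ so that each restart is again on a negative instance. Then $f$ is never reached, and so the initial configuration is not in $\Acc$.
\end{proof}

\section{The encoding and its properties}\label{S:enc}

Throughout this section we fix a machine and a number $r\geqslant1$. Its states are used as variables. We also use variables $h$ and $p$, and the \emph{tests} $\nn_i$ (``counter $i$ is non-negative''), $\zr_i$ (``counter $i$ is zero'') and $\lv_j$ (``no energy of level less than $j$ is left''). For $0\leqslant j\leqslant r$ let
\[
\Test_j:=\{\nn_1,\ldots,\nn_d,\zr_1,\ldots,\zr_d,\lv_1,\ldots,\lv_j\},\qquad\Test:=\Test_r.
\]
For $t\in\Test$ and $v\in\{-1,0,1\}^d$ put
\[
S_{t,v}:=\begin{cases}
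p&\text{if $t=\zr_i$ and $v_i=1$},\\
p\aconj1&\text{if $t=\nn_i$ and $v_i=1$},\\
p\BS1&\text{if $t\in\{\zr_i,\nn_i\}$ and $v_i=-1$},\\
1&\text{otherwise}.
\end{cases}
\]

\begin{definition}\label{D:enc}
Write $\bigwedge$ and $\bigoplus$ for iterated $\aconj$ and $\oplus$. For a vector $v$, a transition $\tau=(q,Z,v,u,P)$ with source $q_\tau:=q$, and $1\leqslant j\leqslant r$, let
\begin{align*}
R_v&:=h\aconj\bigwedge_{t\in\Test}\bigl((t\cdot S_{t,v})\SL t\bigr),\\
B_\tau&:=\Bigl(R_v\cdot R_u^*\cdot\bigoplus P\Bigr)\oplus\bigoplus\bigl(\{\nn_1,\ldots,\nn_d\}\cup\{\zr_i\mid i\in Z\}\bigr),\\
E_0&:=\bigwedge_\tau(q_\tau\BS B_\tau)\aconj\bigwedge_{t\in\Test_0}(t\BS t),\\
E_j&:=\bigwedge_{q\in Q}\bigl(q\BS((q\cdot E_{j-1}^*)\oplus\lv_j)\bigr)\aconj\bigwedge_{t\in\Test_j}(t\BS t),\\
W&:=E_0^*\cdot E_1^*\cdot\ldots\cdot E_r^*,\qquad
D:=\Bigl(h^*\cdot\bigoplus Q\Bigr)\oplus\bigoplus\Test.
\end{align*}
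If $\tau$ is non-reading, the factor $R_u^*$ is omitted, and so is $R_u^n$ below. We call $R_v$ a \emph{record} and $E_j$ an \emph{energy formula of level $j$}. States, records and energy formulae are called \emph{basic}.
\end{definition}

The values of the counters are represented by the sum of the vectors of the records. A copy of $E_0$ pays for one transition. A copy of $E_j$ with $j>0$ is exchanged for as many copies of $E_{j-1}$ as the opponent likes, but only when all energy of lower levels has been spent.

\subsection{From strategies to derivations}

A \emph{history} is a sequence of records $\Xi=R_{v^1},\ldots,R_{v^m}$ all of whose partial sums $v^1+\dots+v^k$ lie in $\omega^d$. Its \emph{value} is the total sum. In inequalities, $\Xi$ stands for the product of its members.

\begin{lemm}\label{L:act}
Let $\Xi$ be a history with value $w$, let $q\in Q$, and let $T$ be a theory.
\begin{enumerate}[i.]
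\item $T$ contains $\Xi,q\yields D$.
\item Let $t$ be a test, with $w_i=0$ if $t=\zr_i$. Let $\Theta$ be a sequence of formulae of the form $E_k$ or $E_k^*$ with $t\in\Test_k$. Then $T$ contains $\Xi,t,\Theta\yields D$.
\item $T$ contains $\Xi,f,W\yields D$.
\item If $T$ contains $\Xi,q,E_0,W\yields D$, then it contains $\Xi,q,W\yields D$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) holds because $R_v\leqslant h$.

(ii) We have $tE_k\leqslant t$, hence $tE_k^*\leqslant t$, so $t$ absorbs $\Theta$. From $R_vt\leqslant tS_{t,v}$ we get $\Xi t\leqslant tS_{t,v^1}\cdots S_{t,v^m}$. The partial sums are non-negative, so each factor $p\BS1$ cancels a preceding $p$ or $p\aconj1$. If $t=\zr_i$, no copy of $p$ remains, and if $t=\nn_i$, the remaining copies of $p\aconj1$ are below $1$. Thus $\Xi t\leqslant t\leqslant D$.

(iii) Put $F_j:=R_{\vec0}^*\cdot(f\oplus\nn_1\oplus\dots\oplus\nn_d\oplus\lv_1\oplus\dots\oplus\lv_j)$. We show $F_jE_j\leqslant F_j$, and hence $F_jE_j^*\leqslant F_j$, by induction on $j$. The displayed tests absorb $E_j$. The loop at $f$ gives $fE_0\leqslant F_0$, and for $j>0$ we have $fE_j\leqslant fE_{j-1}^*\oplus\lv_j\leqslant F_j$. This proves the claim, and therefore $fW\leqslant F_r$. Finally, $\Xi F_r\leqslant D$, since $\Xi R_{\vec0}^*f\leqslant h^*f$, while $R_{\vec0}^*t\leqslant t$ for each test $t$ and (ii) applies.

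(iv) Put $Y:=(\Xi q)\BS D$, $W_j:=E_j^*\cdots E_r^*$ and $Y_j:=Y\aconj W_j$. By (i), we have $1\leqslant Y_r\leqslant\dots\leqslant Y_0$. We show $E_jY_j\leqslant Y_j$, and hence $E_j^*Y_j\leqslant Y_j$, by induction on $j$. Only the inequality $E_jY_j\leqslant Y$ needs proof. For $j=0$ it follows from the assumption. For $j>0$,
\[
\Xi qE_jY_j\ \leqslant\ \Xi qE_{j-1}^*Y_{j-1}\oplus\Xi\,\lv_jW_j\ \leqslant\ D
\]
by the induction hypothesis and (ii). Now $W_j\leqslant Y_j$ follows by downward induction on $j$. In particular, $W\leqslant Y$.
\end{proof}

\begin{prop}\label{P:derive}
Let $\Xi$ be a history with value $w$, and let $s$ be the sequent $\Xi,q,W\yields D$.
\begin{enumerate}[i.]
\item If $(q,w)\in\Acc_\alpha$, then $s\in\ACT^{(\alpha)}$.
\item If $(q,w)$ is safe, then $s$ is derivable in $\IAL$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tau=(q,Z,v,u,P)$ be applicable to $(q,w)$, and let $\Theta$ consist of formulae $E_k$ and $E_k^*$. We have $qE_0\leqslant B_\tau$, and the tests in $B_\tau$ are handled by Lemma~\ref{L:act}(ii). So $\Xi,q,E_0,\Theta\yields D$ follows from the sequents
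\[
\Xi,R_v,R_u^n,q',\Theta\yields D\qquad(q'\in P,\ n\in\omega)
\]
by the rules of $\ACT$, preceded, if $\tau$ is reading, by one application of the $\omega$-rule for each $q'$. If all outcomes of $\tau$ are in $\Acc$, or all are safe, then their vectors lie in $\omega^d$, so each sequence $\Xi,R_v,R_u^n$ is a history.

Now (i) follows by induction on the definition of $\Acc_\alpha$. Lemma~\ref{L:act}(iii) is the base case, and the step combines the observation above with Lemma~\ref{L:act}(iv).

For (ii), by the $\omega$-rule it suffices to derive $\Xi,q,E_{k_1},\ldots,E_{k_m}\yields D$ whenever $k_1\leqslant\dots\leqslant k_m$. We do this for all safe configurations at once, by induction on $\omega^{k_m}+\dots+\omega^{k_1}$. For $m=0$ use Lemma~\ref{L:act}(i). If $k_1=0$, apply the observation to a transition with safe outcomes. If $k_1=j>0$, use $qE_j\leqslant qE_{j-1}^*\oplus\lv_j$. The first disjunct is handled by the $\omega$-rule and the induction hypothesis, and the second by Lemma~\ref{L:act}(ii).
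\end{proof}

\subsection{From derivations to runs}

Until the end of Section~\ref{S:lower}, ``derivable'' means ``derivable in $\CIAL$'' unless another calculus is named. The \emph{value} of a multiset of basic formulae is the sum of the vectors of its records. If the multiset contains exactly one state, this state and the value form its \emph{configuration}.

\begin{lemm}\label{L:models}
Let $\Pi$ be a multiset of basic formulae with value $w$.
\begin{enumerate}[i.]
\item $\Pi\yields\bigoplus\Test$ is not derivable.
\item If $q\in Q$ and $\Pi\yields q$ is derivable, then $\Pi$ consists of $q$ alone.
\item If $\Pi\yields h^*\cdot\bigoplus Q$ is derivable, then $\Pi$ contains no energy formula.
\item Suppose $\Pi$ contains no state, $t$ is a test, and $\Pi,t\yields D$ is derivable. If $t=\nn_i$, then $w_i\geqslant0$. If $t=\zr_i$, then $w_i=0$. If $t=\lv_j$, then $\Pi$ contains no $E_k$ with $k<j$.
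\end{enumerate}
\end{lemm}

\begin{proof}
Consider the chain $\mathbb Z\cup\{\pm\infty\}$ with addition as product, where $-\infty$ is absorbing and the unit is the integer $0$. Addition preserves all suprema, so this is a commutative $\ast$-continuous action lattice. In it, $a\BS b=+\infty$ whenever $a=-\infty$ or $b=+\infty$. In (i)--(iii) we interpret $p$ as $0$.

(i) Interpret the tests as $-\infty$, and the states and $h$ as $+\infty$. Every basic formula gets $+\infty$, so the antecedent gets $0$ or $+\infty$, and the succedent gets $-\infty$.

(ii) Interpret $q$ as $\pm1$, and the tests, the other states and $h$ as $+\infty$. Every basic formula except $q$ gets $+\infty$. Thus $\Pi$ consists of $m$ copies of $q$, and the two signs give $m\leqslant1$ and $m\geqslant1$.

(iii) Interpret the tests as $+\infty$, and the states and $h$ as $0$. Energy formulae get $+\infty$, while states, records and the succedent get $0$.

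(iv) Interpret $t$ as $0$, the other tests and the states as $-\infty$, $h$ as $+\infty$, and $p$ as $\pm1$. Then $D$ gets $0$, and $R_v$ gets the same integer as $S_{t,v}$. The formula $E_k$ gets $0$ if $t\in\Test_k$ and $+\infty$ otherwise, which settles the case $t=\lv_j$. For $t=\zr_i$ we obtain $\pm w_i\leqslant0$. For $t=\nn_i$, interpreting $p$ as $-1$ gives $-w_i\leqslant0$.
\end{proof}

A derivation may postpone the decomposition of a formula in its antecedent. We therefore fix the opponent's choices inside such a formula in advance. Define a relation $\Pi\Vdash A$, for multisets $\Pi$ of basic formulae, by the following clauses:
\begin{itemize}
\item $X\Vdash A$ if $X$ is basic and $A$ is obtained from $X$ by passing to a conjunct zero or more times;
\item if $\Pi\Vdash A_i$ for some $i$, then $\Pi\Vdash A_1\oplus A_2$;
\item if $\Pi_1\Vdash A_1$ and $\Pi_2\Vdash A_2$, then $\Pi_1,\Pi_2\Vdash A_1\cdot A_2$;
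\item if $\Pi_1\Vdash A$, \dots, $\Pi_n\Vdash A$, where $n\geqslant0$, then $\Pi_1,\ldots,\Pi_n\Vdash A^*$.
\end{itemize}
A \emph{label} of $A$ with \emph{content} $\Pi$ is a finite tree justifying $\Pi\Vdash A$ by these clauses. Clearly, $\Pi\Vdash A$ implies that $\Pi\yields A$ is derivable.

\begin{definition}
A \emph{net} is a finite rooted tree each of whose vertices carries a derivation in $\CIAL$. The root has succedent $D$. Each antecedent occurrence in the end-sequent of a vertex is either \emph{linked} or \emph{free}. The linked occurrences correspond bijectively to the children of the vertex, and the succedent of a child is the corresponding formula, called the formula of that edge. Each free occurrence has a label. The \emph{content} of a net, or of a part of it, is the multiset union of the contents of its labels.
\end{definition}

By cuts, if a net has content $\Gamma$, then $\Gamma\yields D$ is derivable. Similarly, suppose an edge has formula $A$, the subtree below it has content $\Pi$, and the rest of the net has content $\Delta$. Then
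\begin{equation}\label{eq:edge}
\Pi\yields A\quad\text{and}\quad\Delta,A\yields D\quad\text{are derivable.}
\end{equation}

We transform nets by five kinds of \emph{moves}. A premise of a vertex means an immediate subderivation of its derivation. Occurrences that are not mentioned keep their links and labels.

\begin{enumerate}[(M1)]
\item A vertex ending with a cut is replaced by its two premises, linked along the cut formula.
\item A vertex that is an axiom $A\yields A$ is deleted, and the occurrence of $A$ in its parent inherits its link or label. At the root this is allowed if the antecedent is linked; the child then becomes the root.
\item Suppose $\nu$ ends with a left rule whose principal occurrence is linked to a child $\kappa$ ending with a right rule. Then $\nu$ and $\kappa$ are replaced as in the usual principal cut reduction:
\begin{itemize}
\item for $1$, by the premise of $\nu$;
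\item for $\oplus$ and $\aconj$, by the matching premises of $\nu$ and $\kappa$, linked along $A_i$;
\item for $\cdot$, by the premise of $\nu$ with both premises of $\kappa$ as children;
\item for ${}^*$, where $\kappa$ ends with $({}^*R_n)$, by the $n$-th premise of $\nu$ with the $n$ premises of $\kappa$ as children;
\item for $A\BS B$ and $B\SL A$, by a chain of three vertices: the right premise of $\nu$, below it the premise of $\kappa$ (along $B$), and below that the left premise of $\nu$ (along $A$).
\end{itemize}
\item A vertex ending with a left rule for $\aconj$, $\oplus$, $\cdot$ or ${}^*$ on a free occurrence is replaced by a premise. For $\oplus$ and ${}^*$, this is the premise indicated by the label. The new occurrences receive the evident labels, with the same total content.
\item Suppose a vertex ends with a left rule for a free occurrence of $a\BS B$ or $B\SL a$. It is replaced by its right premise, and the left premise is discarded with everything attached to it. The new occurrence of $B$ is labelled as described next.
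\end{enumerate}

Moves (M1)--(M4) preserve the content. Let us examine (M5) when the content has exactly one state. The principal formula is a conjunct of a basic formula, so $a$ is a state or a test. If $\Pi$ is the content of the discarded part, then $\Pi\yields a$ is derivable. By Lemma~\ref{L:models}(i,\,ii), $a$ is the current state $q$, and $\Pi$ consists of $q$ alone. Hence the principal formula is a conjunct of an energy formula $E_j$, and the content has the form $\Gamma,q,E_j$. The sequent $\Gamma,B\yields D$ is derivable, and therefore so is $\Gamma,t\yields D$ for each test $t$ that is a disjunct of $B$. By Lemma~\ref{L:models}(iv), we are in one of two cases.
\begin{description}
\item[Step] $j=0$ and $B=B_\tau$, where $\tau=(q,Z,v,u,P)$ is applicable to the current configuration. \emph{We choose} an outcome of $\tau$ and give $B$ the corresponding label, with content $R_v,R_u^n,q'$. This outcome becomes the new configuration.
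\item[Refill of level $j$] $j>0$, $B=(q\cdot E_{j-1}^*)\oplus\lv_j$, and $\Gamma$ has no energy of level less than $j$. \emph{We choose} $n\in\omega$ and give $B$ the label with content $q,E_{j-1}^n$.
\end{description}

\begin{lemm}\label{L:run}
There is no infinite sequence of moves. If the content of a net has exactly one state and at least one energy formula, then some move is possible.
\end{lemm}

\begin{proof}
Each move decreases the natural sum of the ordinals $\omega^\beta$, where $\beta$ ranges over the heights of the vertices. This proves the first claim.

Suppose no move is possible. By Lemma~\ref{L:models}(i,\,iii), neither disjunct of $D$ is derivable from the content. So the root does not end with a right rule, and it is not an axiom $D\yields D$ with a free antecedent. Thus no vertex ends with a cut or is an identity axiom, and the root ends with a left rule. Take a deepest vertex ending with a left rule. Constants have no labels, and (M4) and (M5) are impossible, so its principal occurrence is linked. The corresponding child must end with a right rule. Then (M3) is possible, a contradiction.
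\end{proof}

Consequently, whatever we choose, a maximal sequence of moves from such a net spends all the energy.

\section{A lower bound argument}\label{S:lower}

The goal of this section is the following theorem. It says more than hardness: the negative instances remain valid, and they can be pushed beyond any prescribed ordinal below $\omega^\omega$.

\begin{theo}\label{Th:lower}
From $\alpha,\gamma<\omega^\omega$ and $m\in\omega$ one can compute a sequent $s$, derivable in $\IAL$, such that:
\begin{enumerate}[i.]
\item if $m\in H(2\alpha+1)$, then $s\in\ACT^{(\alpha)}$;
\item if $m\notin H(2\alpha+1)$, then every derivation of $s$ in $\CIAL$ has height at least $\gamma$.
\end{enumerate}
\end{theo}

\subsection{Adding a clock}

Let $\M$ be the machine from Lemma~\ref{L:machine}. Fix also a \emph{checker} $\Ck$ with initial state $c$, which shares only the state $f$ with $\M$. It is an ordinary deterministic counter machine which, started with counters $(x,y,\vec0)$, reaches $f$ if $y=\lfloor\sqrt x\rfloor$, and otherwise stops in a state without transitions. We refer to its first two counters as $x$ and $y$.

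\begin{definition}
The machine $\MM$ has the states of $\Ck$ and $\M$, and the counters of $\Ck$ followed by those of $\M$. It has all transitions of $\Ck$. In addition, for each transition $\tau=(q,Z,v,u,P)$ of $\M$ with $q\ne f$ and each $\varepsilon\in\{0,1\}$, it has a transition from $q$ with target set $P\cup\{c\}$. This transition tests and changes the counters of $\M$ as $\tau$ does, adds $1$ to $x$, and adds $\varepsilon$ to $y$.
\end{definition}

\begin{lemm}\label{L:clock}
If $(q,w)$ lies in $\Acc_\alpha$ for $\M$, then $(q,(x,\lfloor\sqrt x\rfloor,\vec0,w))$ lies in $\Acc_\alpha$ for $\MM$, for each $x\in\omega$. The same holds for safety.
\end{lemm}

\begin{proof}
Use the same transitions as in $\M$, with $\varepsilon=\lfloor\sqrt{x+1}\rfloor-\lfloor\sqrt x\rfloor$. The additional outcomes have state $c$ and are accepted by the checker. So they lie in $\Acc_0$ and are safe.
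\end{proof}

For the rest of the section, the formulae of Definition~\ref{D:enc} are those of $\MM$. For a multiset $\Gamma$ of basic formulae, let $x(\Gamma)$ and $y(\Gamma)$ be the first two coordinates of its value. We call $x(\Gamma)$ the \emph{weight} of $\Gamma$. Say that $\Gamma$ is \emph{regular} if:
\begin{itemize}
\item it contains exactly one state, which is a state of $\M$ other than $f$;
\item it contains an energy formula of positive level;
\item the vector of each of its records has entries $0$ or $1$ at $x$ and $y$, and entry $0$ at the other counters of $\Ck$.
\end{itemize}

\begin{lemm}\label{L:curve}
If $\Gamma$ is regular and $\Gamma\yields D$ is derivable, then $|y(\Gamma)-\sqrt{x(\Gamma)}|\leqslant2$.
\end{lemm}

\begin{proof}
Otherwise, neither $y(\Gamma)$ nor $y(\Gamma)+1$ equals $\lfloor\sqrt{x(\Gamma)+1}\rfloor$. Let $m$ bound the number of steps in the runs of the checker on these two inputs. Form a one-vertex net from a derivation of $\Gamma\yields D$, labelling each antecedent formula by itself, and make moves as long as possible. At the first step choose an outcome with state $c$, and at every refill choose $n=m+2$. Then at most $m+1$ steps occur. On the other hand, all energy is spent by Lemma~\ref{L:run}. So a refill of level $1$ occurs, followed by $m+2$ steps. This is a contradiction.
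\end{proof}

The next lemma is all we need to know about an arbitrary cut formula.

\begin{lemm}\label{L:split}
Let $A$ be any formula.
\begin{enumerate}[i.]
\item There is a number $K(A)\geqslant1$ with the following property. If $\Pi,\Delta$ is regular, and $\Pi\yields A$ and $\Delta,A\yields D$ are derivable, then $\min\{x(\Pi),x(\Delta)\}\leqslant K(A)$.
\item If $\Pi_1,\ldots,\Pi_n,\Delta$ is regular, and all $\Pi_k\yields A$ and $\Delta,A^*\yields D$ are derivable, then at most one $\Pi_k$ has non-zero weight.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Suppose there are such pairs $(\Pi_i,\Delta_i)$, $i\in\omega$, with both weights tending to infinity. Passing to a subsequence, we may assume that the state is always on the same side, and that one fixed side always contains energy of positive level. Then $\Pi_i,\Delta_j$ is regular for all $i$ and $j$, and $\Pi_i,\Delta_j\yields D$ is derivable by a cut on $A$. By Lemma~\ref{L:curve},
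\begin{equation}\label{eq:cross}
\Bigl|y(\Pi_i)+y(\Delta_j)-\sqrt{x(\Pi_i)+x(\Delta_j)}\Bigr|\leqslant2.
\end{equation}
Comparing the pairs $(i,j)$ and $(0,j)$, we obtain
\[
|y(\Pi_i)-y(\Pi_0)|\leqslant4+\Bigl|\sqrt{x(\Pi_i)+x(\Delta_j)}-\sqrt{x(\Pi_0)+x(\Delta_j)}\Bigr|.
\]
For fixed $i$, the last term tends to $0$ as $j\to\infty$. So the numbers $y(\Pi_i)$ are bounded. But then \eqref{eq:cross} with $j=0$ bounds the numbers $x(\Pi_i)$, a contradiction.

(ii) Suppose $\Pi_k$ does not contain the state. Adding any number of extra copies of $\Pi_k$ to $\Pi_1,\ldots,\Pi_n,\Delta$ preserves regularity, and $D$ remains derivable by the right rule for ${}^*$ and a cut. Both $x$ and $y$ depend linearly on the number of copies. This is compatible with Lemma~\ref{L:curve} only if $x(\Pi_k)=0$.
\end{proof}

\subsection{Trapping the centre}

Call a net \emph{regular} if its content is regular and each of its labels has weight at most $1$. Moves preserve the latter condition. Indeed, (M4) only splits labels, and reading transitions do not read into $x$. Along a sequence of regular nets, each step increases the total weight by $1$, and all other moves preserve it.

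The \emph{weight of an edge} is the weight of the content below it. In a regular net of total weight $N$, call an edge \emph{heavy} if its weight exceeds $N/2$, and \emph{light} otherwise. The heavy edges form a path, possibly empty, starting at the root. Its last vertex is the \emph{centre} of the net.

When a move replaces a vertex by some of its premises, these become its \emph{descendants}. A vertex that is not replaced remains its own descendant. We extend this relation along sequences of moves by transitivity. Each vertex of a later net thus descends from exactly one vertex of a given earlier net.

\begin{lemm}\label{L:trap}
For each vertex $\nu$ of a regular net there is a number $N(\nu)$, depending only on its end-sequent, with the following property. Consider any sequence of moves from this net through regular nets. Suppose that at some moment the total weight is at least $N(\nu)$ and the centre descends from $\nu$. Then $\nu$ has been replaced by that moment, and the centre descends from $\nu$ at all later moments.
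\end{lemm}

\begin{proof}
Let $\Phi$ be the finite set of subformulae of the end-sequent of $\nu$, and let $l$ be the length of its antecedent. Put $K:=\max\{K(A)\mid A\in\Phi\}$ and $N(\nu):=(l+4)K$. Colour the descendants of $\nu$ red and all other vertices blue.

Every edge joining vertices of different colours has its formula in $\Phi$. This holds initially, and it is preserved by moves. The new edges in (M1), and in (M3) applied to vertices of the same colour, join vertices of the same colour. In (M3) applied to vertices of different colours, the new edges carry subformulae of a formula in $\Phi$. If (M2) merges two edges into one joining different colours, then one of the two already did so, with the same formula. Moves (M4) and (M5) create no edges.

Let $N\geqslant N(\nu)$ be the current total weight. By \eqref{eq:edge} and Lemma~\ref{L:split}(i),
\begin{equation}\label{eq:gap}
\begin{gathered}
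\text{an edge with formula in $\Phi$ has weight at most $K$ if it is light,}\\
\text{and at least $N-K$ if it is heavy.}
\end{gathered}
\end{equation}
If $\nu$ itself were the centre, each of its $l$ antecedent occurrences would contribute at most $K$ to the total weight, and so would the part of the net outside its subtree. This would give $N\leqslant(l+1)K$. So $\nu$ has been replaced.

Since the total weight never decreases, it remains to show that no move changes the colour of the centre when $N\geqslant4K$.

An identity axiom is never the centre: either its only child carries all its weight, or this weight is at most $1$. So (M2) does not change the centre.

Each of (M1), (M3) and (M4) replaces a connected set of vertices by another connected set, and preserves the weights of all edges not internal to these sets. A centre outside the old set therefore stays where it is, and a centre inside it moves into the new set. This settles these moves, except for (M3) with a parent $\nu'$ and a child $\kappa$ of different colours, one of which is the centre. In this situation \eqref{eq:gap} applies to the edge between them and to all new edges. Let $e$ be the weight of the old edge. It is heavy exactly when the centre is $\kappa$.

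\emph{Case 1: the principal connective is not a residual.} The new edges lead from a premise of $\nu'$ to premises of $\kappa$, and their weights sum to $e$. If the centre was $\nu'$, they are all light, and the new centre is the premise of $\nu'$. Suppose it was $\kappa$, so that $e>N/2\geqslant2K$. At most two new edges have non-zero weight; for ${}^*$ this follows from Lemma~\ref{L:split}(ii). Hence one of them has weight greater than $K$, and it is heavy by~\eqref{eq:gap}. So the new centre is a premise of $\kappa$.

\emph{Case 2: the principal formula is $A\BS B$ or $B\SL A$.} Let $e'$ be the weight of the new edge with formula $A$. The new edge with formula $B$ has weight $e+e'$. The premise of $\kappa$ lies between these edges, so it is the new centre if{f}
\[
e'\leqslant N/2<e+e'.
\]
Otherwise the new centre is a premise of $\nu'$. If the centre was $\kappa$, then $e>N/2$ and $e'\leqslant N-e$, so both inequalities hold. If the centre was $\nu'$, then $e\leqslant K$ by~\eqref{eq:gap}. The first inequality then implies $e'\leqslant K$ and $e+e'\leqslant2K\leqslant N/2$, so the second one fails. In both situations the colour is preserved.

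Finally, consider (M5), and identify the replaced vertex with its right premise. This move discards a part of weight $0$ and adds weight at most $1$ at one vertex. If an edge of weight $e$ changes from light to heavy or conversely, then
\[
\min\{e,N-e\}\geqslant(N-1)/2>K.
\]
By \eqref{eq:gap}, its formula is not in $\Phi$, so its ends have the same colour. The old and the new centre are connected by a path of such edges. Hence they have the same colour.
\end{proof}

\subsection{The main lemma}

For a configuration $(q,w)$ of $\M$ with non-negative counters, let $s_r(q,w)$ be the sequent $\Xi,q,W\yields D$, where $\Xi$ is a history with value $(0,0,\vec0,w)$ consisting of records of unit vectors.

\begin{lemm}\label{L:main}
Let $r\geqslant2$, and suppose $(q,w)$ is not in $\Acc$ for $\M$. Then every derivation of $s_r(q,w)$ in $\CIAL$ has height at least $\omega^{r-1}$.
\end{lemm}

The idea is as follows. Each copy of $E_1$ allows us to make the weight so large that the centre is trapped in a subderivation of smaller height. The energy of higher levels ensures that we never run out of copies of $E_1$.

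\begin{proof}
Suppose there is a derivation of height $\beta_0<\omega^{r-1}$. Form a one-vertex net from it. Label the basic formulae by themselves, and give $W$ the label whose content is a single $E_r$. This net is regular.

We make moves as long as possible. At every step we choose an outcome with a state of $\M$ such that the corresponding configuration of $\M$ stays outside $\Acc$. The state is then never $f$, because transitions of $\M$ into $f$ do not change the counters and so lead into $\Acc_0$. Define the \emph{potential} of a net as
\[
\omega^{r-1}\cdot m_r+\dots+\omega\cdot m_2+m_1,
\]
where $m_j$ is the number of copies of $E_j$ in its content. Only refills change the potential, and the nets remain regular as long as it is positive.

By a \emph{round} we mean the period from a refill of level $1$ until all the copies of $E_0$ created by it are spent. No other refill can occur during a round. Outside rounds we maintain an ordinal $\beta$ and a set $V$ of vertices of the current net such that:
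\begin{enumerate}[(a)]
\item the potential is greater than $\beta$;
\item all vertices in $V$ have height less than $\beta$;
\item the centre descends from a member of $V$, both now and after any further sequence of moves through regular nets.
\end{enumerate}
Notice that (b) and (c) imply $\beta>0$. Initially $V$ consists of the only vertex, and $\beta=\beta_0+1$. Conditions (b) and (c) persist under moves if $V$ is replaced by the set of its descendants. It remains to specify our choices at refills.

\emph{Refill of level $j\geqslant2$.} There is no energy of lower level. So the potential changes from $\delta+\omega^{j-1}$ to $\delta+\omega^{j-2}\cdot n$, where $\delta$ is the potential of the remaining energy. The supremum of the new values is the old one. We choose $n$ so that (a) is preserved.

\emph{Refill of level $1$.} The potential changes from $\delta+1$ to $\delta$, and $\delta\geqslant\beta>0$. Let $\mathcal N$ be the net \emph{before} this refill. It is finite, so we can choose $n$ with $n\geqslant N(\nu)$ for every vertex $\nu$ of $\mathcal N$. By Lemma~\ref{L:run}, the round ends, after exactly $n$ steps. At that moment the total weight is at least $n$, and by (c) the centre descends from a vertex $\nu\in V$ of $\mathcal N$. By Lemma~\ref{L:trap}, $\nu$ has been replaced, and the centre will always descend from it. Let the new $\beta$ be the height of $\nu$, and let the new $V$ consist of the current descendants of $\nu$. Then (b) and (c) hold. So does (a), since the new $\beta$ is smaller than the old one, which is at most $\delta$.

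Thus the potential is always positive, and a move is always possible. This contradicts Lemma~\ref{L:run}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:lower}]
Let $(q,w)$ be the configuration provided by Lemma~\ref{L:machine} for $\alpha$ and $m$. Choose $r\geqslant2$ with $\omega^{r-1}\geqslant\gamma$, and put $s:=s_r(q,w)$. Derivability of $s$ in $\IAL$ and statement (i) follow from Lemma~\ref{L:clock} and Proposition~\ref{P:derive}. Statement (ii) follows from Lemma~\ref{L:main}.
\end{proof}

\section{Upper bound arguments}\label{S:upper}

The matching upper bound is obtained by counting quantifiers; cf.\ \cite[\S5]{KPS}.

\begin{lemm}\label{L:upper}
The sets $\ACT^{(\alpha)}$ and $\CACT^{(\alpha)}$ are many-one reducible to $H(2\alpha+1)$, uniformly in $\alpha<\omega^\omega$.
\end{lemm}

\begin{proof}
By effective transfinite recursion, we find an index of $\ACT^{(\alpha)}$ as a set computably enumerable in $H(2\alpha)$. The case $\alpha=0$ is clear.

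A sequent lies in $\ACT^{(\alpha+1)}$ if{f} it has a finite derivation in $\ACT$ from assumptions each of which lies in $\ACT^{(\alpha)}$ or is the conclusion of a specified $\omega$-rule with all premises in $\ACT^{(\alpha)}$. This condition is $\Sigma^0_3$ in $H(2\alpha)$, hence computably enumerable in $H(2\alpha+2)$.

For limit $\lambda$, the sets $\ACT^{(\alpha)}$ with $\alpha<\lambda$ are uniformly enumerable in $H(\lambda)$. So their union is enumerable in $H(\lambda)=H(2\lambda)$. The commutative case is identical.
\end{proof}

\begin{theo}\label{Th:main}
For every $\alpha<\omega^\omega$, the theories $\ACT^{(\alpha)}$ and $\CACT^{(\alpha)}$ are $\Sigma^0_{2\alpha+1}$-complete. The reductions in both directions are uniform in $\alpha$.
\end{theo}

\begin{proof}
Apply Theorem~\ref{Th:lower} with $\gamma=\omega^2\cdot(1+\alpha)$. If $m\in H(2\alpha+1)$, the resulting sequent lies in $\ACT^{(\alpha)}$, and hence in $\CACT^{(\alpha)}$. Otherwise it lies in neither, by Lemma~\ref{L:height}. The converse reductions are given by Lemma~\ref{L:upper}.
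\end{proof}

We state the remaining results for $\IAL$. They hold for $\CIAL$ with the same proofs.

\begin{coro}
The set $\{\langle s,\alpha\rangle\mid\alpha<\omega^\omega,\ s\in\ACT^{(\alpha)}\}$ is $\Sigma^0_{\omega^\omega}$-complete.
\end{coro}

\begin{proof}
Use the uniformity in Theorem~\ref{Th:main}, together with the uniform reductions of $H(\alpha)$ to $H(2\alpha+1)$ and of $H(2\alpha+1)$ to $H(\omega^\omega)$.
\end{proof}

To see where the progression stops, we use a variant of the measure from~\cite[\S5]{KPS}. The \emph{star height} of a sequent is the maximal nesting depth of ${}^*$ in it. Let $\mu$ be $0$ on variables and constants, let $\mu(A^*):=\omega\cdot\mu(A)+1$, and extend $\mu$ to binary connectives and to sequents by natural sums. Each premise of the $\omega$-rule has smaller measure than its conclusion. In every other rule except cut, the premises have no greater measure and are shorter than the conclusion.

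\begin{lemm}\label{L:starheight}
Every sequent of star height at most $k$ derivable in $\IAL$ lies in $\ACT^{(\omega^k)}$. Hence $\ACT^{(\omega^\omega)}=\IAL$.
\end{lemm}

\begin{proof}
Induction on a cut-free derivation of $s$ gives $s\in\ACT^{(\mu(s)+1)}$. If $s$ has star height at most $k$, then $\mu(s)<\omega^k$. Conversely, each stage is contained in $\IAL$ by Lemma~\ref{L:height}.
\end{proof}

\begin{coro}\label{C:closure}
The theories $\ACT^{(\alpha)}$, $\alpha\leqslant\omega^\omega$, form a strictly increasing chain. The closure ordinal of $\IAL$ with cut equals $\omega^\omega$.
\end{coro}

\begin{proof}
The stages below $\omega^\omega$ have distinct many-one degrees by Theorem~\ref{Th:main}. All ranks are less than $\omega^\omega$ by Lemmata~\ref{L:height} and~\ref{L:starheight}, and they are unbounded in $\omega^\omega$ by Theorem~\ref{Th:lower}.
\end{proof}

\begin{coro}
Let $k\in\omega$. Extend $\ACT$ by all substitution instances of all theorems of $\IAL$ of star height at most $k$. The resulting theory is strictly weaker than $\IAL$, and it remains so after $\alpha$ rounds of the $\omega$-rule, for any $\alpha<\omega^\omega$.
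\end{coro}

\begin{proof}
By Lemma~\ref{L:starheight}, the theory obtained after $\alpha$ rounds is contained in $\ACT^{(\omega^k+\alpha)}$. Now apply Corollary~\ref{C:closure}.
\end{proof}

We do not know whether the last corollary holds for every computably enumerable set of additional valid axioms, when their star height is unbounded.

\section{Non-computability of derivations}\label{S:noncomp}

Nets also show that derivations in $\IAL$ cannot in general be made effective. We present a derivation as a function assigning to each node of its tree the rule application made there, including the correspondence between formula occurrences. A Turing degree is a \emph{PA degree} if it computes a consistent completion of Peano arithmetic. We use two standard facts, see \cite[\S\S2.21--2.22]{DH}:
\begin{itemize}
\item a degree is PA if{f} it computes a function $\varphi\colon\omega\to\{0,1\}$ such that $\varphi(e)\ne\UCF(e,e)$ whenever the latter converges;
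\item a PA degree can select a true statement from any finite list of $\Pi^0_1$ statements that contains one.
\end{itemize}

\begin{theo}
There is a sequent $s$ derivable in $\IAL$ such that a Turing degree computes a derivation of $s$, cuts being allowed, if and only if it is a PA degree. In particular, $s$ has no computable derivation.
\end{theo}

\begin{proof}
Consider the following machine. Its only transition from the initial state $q_0$ reads a number $e$ into a counter. At the next step it has two transitions, which select a bit $\varepsilon$. It then simulates the computation of $\UCF(e,e)$. If this converges with value $\varepsilon$, the machine stops in a state without transitions, and otherwise it runs forever. For each $e$ at least one bit permits an infinite run, so $(q_0,\vec0)$ is safe. Take $r=1$, and let $s$ be $q_0,W\yields D$. This sequent is derivable by Proposition~\ref{P:derive}(ii).

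Given a derivation of $s$ and a number $e$, form the one-vertex net in which $W$ has content $E_0,E_0,E_1$. Make moves according to a fixed effective rule. By Lemma~\ref{L:run}, two steps occur, and both precede the refill. At the first step choose the number $e$, and let $\varphi(e)$ be the bit selected at the second. Then $\varphi$ is computable from the derivation. Suppose $\varphi(e)=\UCF(e,e)$. Then the runs from the current configuration have at most $m$ steps, for some $m$. Choosing $n=m+1$ at the refill contradicts Lemma~\ref{L:run}. So every degree computing the derivation is PA.

Conversely, a sequent is the conclusion of only finitely many rule applications other than cut, if we omit the redundant instances of $({}^*R_n)$ with an empty $\Pi_i$. By Theorem~\ref{Th:known}, for each application the statement that all its premises are derivable is $\Pi^0_1$, and for a derivable sequent one of these statements is true. A PA degree can therefore build a cut-free tree of derivable sequents from the root upwards. This tree is well-founded, since the pair consisting of $\mu$ and the length of the sequent decreases lexicographically along each branch.
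\end{proof}

\end{document}
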